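\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=60pt]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tin}{t_{\rm in}}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf Stochastic quantization beyond formal series:\\ Borel summability of the tree expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule\bigskip
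\begin{abstract}
Benedetti, Chevyrev and Gurau proved that the path integral and stochastic quantizations of a scalar field agree as formal expansions. For stable local polynomial interactions, we prove that the stochastic tree expansion is Borel summable and that its sum is the true correlation function of the Langevin dynamics, at arbitrary fictitious times. On the lattice, the bounds are uniform in the volume and in all times, and the large-time limit reproduces the path integral at complex coupling. We also prove summability in the continuum, for the renormalized stationary $P(\Phi)_2$ dynamics on the torus.
\end{abstract}
\hrule\bigskip

\tableofcontents

\section{Introduction}
\label{sec:intro}

Stochastic quantization \cite{PW} describes a Euclidean field theory as the equilibrium state of a Langevin equation. Iterating this equation produces a series indexed by trees. Benedetti, Chevyrev and Gurau \cite[Theorem~1]{BCG} gave two proofs that, at large and equal fictitious times, this series reproduces the path integral. Their first proof is an identity between formal power series. Their second proof generates the trees by a Taylor interpolation and discards the rest term. They leave aside the estimate of that term, as well as renormalization.

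The series diverges in general, and the rest term does not tend to zero (see App.~\ref{app:rest}). The formal identity therefore does not say whether the trees determine the Langevin dynamics. We prove that they do, in two settings.
\begin{itemize}
\item[-] On the lattice, in any dimension and for any massive quadratic form with exponential decay, the tree expansion is Borel summable to the stochastic correlation function. This holds at all times, in or out of equilibrium, with constants independent of the times and of the volume. The equivalence of the two quantizations becomes an identity between holomorphic functions of the coupling.
\item[-] On the two-dimensional torus, with no ultraviolet cutoff, the renormalized tree expansion is Borel summable to the multi-time correlation functions of the stationary $P(\Phi)_2$ dynamics.
\end{itemize}

Several neighboring results are known. At real coupling, the $P(\Phi)_2$ dynamics exists globally and relaxes to the path integral measure \cite{DPD,MW,RZZ1,RZZ2,TW}. Borel summability of the \emph{static} correlation functions is classical for $\phi^4_2$ and $\phi^4_3$ \cite{EMS,MS}; see \cite{Riv} for recent work. Those proofs use the explicit weight $e^{-gV}$, which describes a single time in equilibrium. Stochastic methods have given expansions with remainder bounds at each fixed order, for the static $\Phi^4_2$ functions on the plane \cite{SZZ} and for singular equations with small noise \cite{FK}. Such bounds do not determine a function from its series. For finitely many degrees of freedom, Borel summability of the expansion in \emph{short time} is studied in \cite{DN,AS}. To our knowledge, summability in the coupling of the time-dependent correlation functions is new in both of our settings.

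The difficulty is to continue the dynamics to complex $g$. Consider the quartic model, for which summability requires the range $|\arg g|<\pi/2$. The complexified drift $-g\Phi^3$ has escaping directions for every $g\neq0$, so one cannot simply solve the equation with complex $g$. The Girsanov weight, on which the cluster expansions of \cite{Dim,JLS} are based, contains $\exp(-\frac{g^2}{4}\int\Phi^6)$ and is stable only for $|\arg g|<\pi/4$. In two dimensions this weight does not even exist. We expand the noise in wavelets and rescale only the rare large coefficients by a power of $g$. The resulting formulas can be continued to the required sector.

Some ingredients are borrowed. Wavelet variables enter constructive field theory through phase cell expansions \cite{BF}. Complex rescaling of a field is familiar from the anharmonic oscillator \cite{Sim70}, and invariant strips from the complex Langevin method \cite{AGS}. Girsanov's formula was applied to stochastic quantization in \cite{JLM}. The propagation of factorial bounds from one ray to a sector is in the spirit of \cite{FZ}.

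The formal theorem of \cite{BCG} allows arbitrary nonlocal vertices, whereas our interactions are local and bounded below. In the continuum we do not treat infinite volume or three dimensions.

\paragraph{Plan of the paper.} Sec.~\ref{sec:setting} defines the models and states the results. Sec.~\ref{sec:prelim} collects the tools. The lattice theorem is proved in Sec.~\ref{sec:lattice} and the continuum theorem in Sec.~\ref{sec:torus}; these two sections are independent. App.~\ref{app:rest} bounds the rest term of \cite{BCG} from above and from below.

\section{The two quantizations and Borel summation}
\label{sec:setting}

Let $q\ge3$ be odd and put $s=(q-1)/2$. Let $P$ be a real polynomial with
\[
P(0)=0\;,\qquad P'(\phi)=\phi^q+\sum_{j=1}^{q-1}p_j\phi^j\;.
\]
We do not assume that $P$ is convex or even. Given a positive operator $A$, let $\mu_C$ be the Gaussian measure with covariance $C=A^{-1}$. The path integral measure and the Langevin equation are
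\begin{equation}\label{eq:model}
d\nu_g=\frac{e^{-gV}\,d\mu_C}{\cZ(g)}\;,\qquad
(\partial_t+A)\Phi=-g\,\frac{\delta V}{\delta\phi}(\Phi)+\sqrt2\,\eta\;,
\end{equation}
where $\cZ(g)=\int e^{-gV}d\mu_C$ and $\eta$ is a white noise of unit covariance. Solving the equation as a formal series in $g$ and averaging a product of $n$ fields gives a series $\sum_pa_pg^p$, which we call the \emph{tree expansion}. Its $p$-th term is the sum of the stochastic diagrams of \cite[Sec.~4.2]{BCG} with $p$ interaction vertices.

Throughout, $K$ and $c$ denote positive constants which may change from line to line.

\paragraph{Lattice models.} Let $A$ be a real symmetric matrix on $\mathbb Z^d$ with
\[
A\ge m^2>0\;,\qquad |A_{xy}|\le K_0\,e^{-|x-y|/K_0}\;.
\]
No translation invariance or sign condition on the entries is assumed. We restrict $A$ to a finite set $\Lambda$, take $V(\phi)=\sum_{x\in\Lambda}P(\phi_x)$, and start the dynamics from $\Phi=0$ at time $\tin$. For $g>0$, $t^\ell\ge\tin$ and $x^\ell\in\Lambda$, we set
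\[
S_{\Lambda,\tin}(g)=\E\big[\Phi_{(t^1,x^1)}\cdots\Phi_{(t^n,x^n)}\big]\;.
\]

\paragraph{Continuum models.} On the torus $\T^2$ we take $A=-\Delta+m^2$ with $m>0$, and $V(\phi)=\int\wick{P(\phi)}$, Wick ordered with respect to $C$. Let $\Phi$ be the stationary solution of \eqref{eq:model} with law $\nu_g$ at each time (see Sec.~\ref{sec:wick}). For $g>0$, real times $t^\ell$ and smooth functions $f^\ell$, we set
\[
S(g)=\E\,F(\Phi)\;,\qquad F(\Phi)=\prod_{\ell=1}^n\int_{\T^2}\Phi_{t^\ell}\,f^\ell\;.
\]
Here the tree expansion has Wick ordered vertices, and its time integrals start at $-\infty$.

\paragraph{Borel summation.} Let $\Sigma(\rho,\alpha)=\{0<|z|<\rho,\ |\arg z|<\alpha\}$, viewed on the Riemann surface of the logarithm. We say that $\sum_pa_pg^p$ is \emph{Borel summable with sum $S$ and constants $(g_*,K)$} if $S$ extends holomorphically to $\Sigma(g_*,s\pi/2)$ and satisfies there
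\begin{equation}\label{eq:borel}
\Big|S(g)-\sum_{j<p}a_jg^j\Big|\le K^{p+1}(p!)^s|g|^p\qquad\text{for all }p\ge0\;.
\end{equation}
The Nevanlinna--Sokal theorem \cite{Sok}, applied in the variable $g^{1/s}$, then has the following consequence. The series $\mathcal B(u)=\sum_pa_pu^{sp}/(sp)!$ converges near $0$, continues analytically along $[0,\infty)$, and
\[
S(g)=\int_0^\infty e^{-u}\,\mathcal B(g^{1/s}u)\,du\;,\qquad 0<g<g_*\;.
\]
In particular, the coefficients determine $S$. For quartic interactions $s=1$, and this is ordinary Borel summation.

\subsection{Main results}

\begin{theorem}[Lattice models]\label{thm:lattice}
There are $g_*,K>0$, depending only on $d,m,K_0,P$ and $n$, with the following properties.
\begin{itemize}
\item[(i)] For all finite $\Lambda$, all $\tin$ and all points $(t^\ell,x^\ell)$, the tree expansion is Borel summable with sum $S_{\Lambda,\tin}$ and constants $(g_*,K)$.
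\item[(ii)] The limits $\tin\to-\infty$ and $\Lambda\uparrow\mathbb Z^d$, taken separately or jointly, exist locally uniformly on $\Sigma(g_*,s\pi/2)$, and (i) holds for the limits. For each $\alpha<s\pi/2$ there is $c_\alpha>0$ such that, uniformly in $\Lambda$,
\[
|S_{\Lambda,\tin}-S_{\Lambda,-\infty}|\le Ke^{-c_\alpha(\min_\ell t^\ell-\tin)}\qquad\text{on }\Sigma(g_*/2,\alpha)\;.
\]
\item[(iii)] For finite $\Lambda$ and every complex $g\in\Sigma(g_*,\pi/2)$ we have $\cZ(g)\ne0$. If all the times $t^\ell$ are equal, then
\[
\lim_{\tin\to-\infty}S_{\Lambda,\tin}(g)=\frac1{\cZ(g)}\int\phi_{x^1}\cdots\phi_{x^n}\;e^{-gV(\phi)}\,d\mu_C(\phi)\;.
\]
\end{itemize}
\end{theorem}

\begin{theorem}[Renormalized models]\label{thm:torus}
Consider the continuum model, with arbitrary times $t^\ell$ and test functions $f^\ell$.
\begin{itemize}
\item[(i)] The functions $\cZ$ and $\cZ S$ extend holomorphically to the infinite sector $|\arg g|<(q+1)\pi/4$. For $\Phi^4_2$ this is the plane cut along the negative axis.
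\item[(ii)] The renormalized tree expansion is Borel summable with sum $S$. The constants may depend on the test functions and on an upper bound for the time separations.
\end{itemize}
\end{theorem}

At equal times in equilibrium, comparing Taylor coefficients recovers \cite[Theorem~1]{BCG} for these models, and summability reduces to the static statement discussed in Sec.~\ref{sec:intro}.

\begin{remark}
At complex $g$, the correlation functions are defined by analytic continuation. We make no claim about the complex Langevin process, whose averages can differ from these values \cite{DN}.
\end{remark}

\paragraph{Outline of proof.} On the lattice, we rescale the field so that $\eps=g^{1/(q-1)}$ multiplies the noise. The solution is holomorphic in a tube of fixed width around \emph{all} real noises. We write each Haar coefficient of the rescaled noise as a bounded part plus an excess. The bounded part stays in the tube when $\eps$ becomes complex. The excess is kept real, and only its density is continued in $\eps$. A Taylor interpolation in the excesses then converges uniformly in space and time.

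In the continuum, the Wick counterterms are complex and infinite, and this argument no longer applies. We use Girsanov's formula for the frequencies of the drift below $N$, and rotate the excesses by $g^{-1/(q+1)}$. This gives holomorphic approximants of size at most $\exp((\log N)^K)$, whose error on the real axis is $O(e^{-N^c})$. The two-constants theorem makes them converge in the complex domain.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Holomorphic functions}

We use the two-constants theorem \cite[Sec.~4.3]{Ran} in the following form.

\begin{lemma}\label{lem:two}
Let $\Omega$ be a plane domain, $I\subset\Omega$ a compact segment of positive length, and $\Omega'\subset\Omega$ a compact set. There is $\vartheta\in(0,1)$ such that every bounded holomorphic $f$ on $\Omega$ satisfies
\[
\sup_{\Omega'}|f|\le\Big(\sup_I|f|\Big)^{\vartheta}\Big(\sup_\Omega|f|\Big)^{1-\vartheta}\;.
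\]
\end{lemma}

Applying this to translates of a rectangle in the variable $\log z$ gives, for $\alpha<\alpha'$,
\begin{equation}\label{eq:twosector}
\sup_{\Sigma(\rho/2,\alpha)}|f|\le\Big(\sup_{(0,\rho)}|f|\Big)^{\vartheta}\Big(\sup_{\Sigma(\rho,\alpha')}|f|\Big)^{1-\vartheta}\;,\qquad \vartheta=\vartheta(\alpha,\alpha')\;.
\end{equation}

\begin{lemma}\label{lem:crit}
Let $f$ be holomorphic on $\Sigma(\rho_0,\pi/4)$. Suppose that for each $0<\rho\le\rho_0$ there is a holomorphic function $f_\rho$ on the disc $|\eps|<\rho$ such that
\[
|f_\rho|\le K\ \text{ on that disc}\;,\qquad |f-f_\rho|\le Ke^{-c/\rho^2}\ \text{ on }\Sigma(\rho/2,\pi/4)\;.
\]
Then the Taylor coefficients of $f_\rho$ converge, along $\rho_j=2^{-j}\rho_0$, to numbers $b_l$. Moreover, with $K'$ depending only on $K,c,\rho_0$,
\[
\Big|f(\eps)-\sum_{l<k}b_l\eps^l\Big|\le K'^{\,k+1}\sqrt{k!}\;|\eps|^k\qquad\text{on }\Sigma(\rho_0/4,\pi/4)\;,\quad k\ge0\;.
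\]
\end{lemma}

\begin{proof}
Put $d_0=f_{\rho_0}$ and $d_j=f_{\rho_j}-f_{\rho_{j-1}}$. Each $d_j$ is bounded on $|\eps|<\rho_j$ and is $O(e^{-c/(4\rho_j^2)})$ on $(0,\rho_j/2)$. Apply Lemma~\ref{lem:two}, whose exponent is invariant under dilations. After changing $K$ and $c$, we get $|d_j|\le e_j:=Ke^{-c/\rho_j^2}$ on $|\eps|\le\rho_j/2$. The $l$-th Taylor coefficient of $d_j$ is thus at most $e_j(2/\rho_j)^l$, which is summable in $j$.

Given $\eps$, let $J$ be the largest index with $4|\eps|\le\rho_J$. For $j\le J$, the Taylor remainder of order $k$ of $d_j$ is at most $2e_j(4|\eps|/\rho_j)^k$. For $j>J$, its Taylor polynomial of degree less than $k$ obeys the same bound. Finally, $|f-f_{\rho_J}|\le e_J\le e_J(8|\eps|/\rho_J)^k$. We conclude using $\sum_je_j\rho_j^{-k}\le K^{k+1}\sqrt{k!}$.
\end{proof}

With $g=\eps^{q-1}$, the sector $|\arg\eps|<\pi/4$ becomes $|\arg g|<s\pi/2$. Also $\sqrt{(n+2sp)!}\le K^{p+1}(p!)^s$ for fixed $n$. This is how Lemma~\ref{lem:crit} will yield \eqref{eq:borel}.

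\subsection{Wavelets}

We arrange the Haar basis of a unit interval in levels $i\ge0$, level $0$ being the constant. Level $i$ contains at most $2^i$ functions $\mathfrak h$, and pointwise
\begin{equation}\label{eq:haar}
\sum_{\text{level }i}|\mathfrak h(t)|\le2^{i/2}\;,\qquad \sum_{\text{level }i}\Big|\int_0^t\mathfrak h\Big|\le2^{-i/2}\;.
\end{equation}

On $\T^2$ we use the real orthonormal basis of periodized Meyer wavelets \cite[Ch.~3]{Mey}. Level $0$ is the constant. Level $j\ge1$ contains $O(4^j)$ functions, with Fourier support in $c2^j\le|p|\le K2^j$. The sum of their absolute values is at most $K2^j$. Any $f$ in the span of level $j$ satisfies \cite[Lemmas~2.1 and~2.4]{BCD}
\begin{equation}\label{eq:heat}
\|e^{-tA}f\|_\infty+4^{-j}\|Ae^{-tA}f\|_\infty\le Ke^{-c4^jt}\|f\|_\infty\;.
\end{equation}

\subsection{The renormalized Langevin equation}
\label{sec:wick}

We recall four standard facts about the continuum model. Let $G=\sqrt2\,(\partial_t+A)^{-1}$, with the time integral starting at $-\infty$, and let $Z=G\eta$. For dyadic $N$, let $\Pi_N=\chi(|\nabla|/N)$, where $\chi$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Put $c_N=\E(\Pi_NZ)^2=O(\log N)$. Wick powers are defined by $\wick{\phi^j}=\lim_N{\rm He}_j(\Pi_N\phi,c_N)$, where ${\rm He}_j(\cdot,c_N)$ is the Hermite polynomial of variance $c_N$. We write $Z^{(j)}=\wick{Z^j}$ and $Z_N^{(j)}={\rm He}_j(\Pi_NZ,c_N)$, and denote the H\"older--Besov spaces by $\mathcal C^{-\kappa}$.

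\paragraph{Wick powers.} For all $j,T,\kappa>0$ there is $\gamma>0$ such that, in the norm of $C([0,T],\mathcal C^{-\kappa})$ and for all $p\ge2$,
\begin{equation}\label{eq:wick}
\big(\E\|Z^{(j)}\|^p\big)^{1/p}\le Kp^{j/2}\;,\qquad
\big(\E\|Z^{(j)}-Z^{(j)}_N\|^p\big)^{1/p}\le Kp^{j/2}N^{-\gamma}\;.
\end{equation}
See \cite{DPD,MW,TW}, and \cite{MZ} for rates.\footnote{For every finite $r$, the covariance $e^{-|t|A}/A$ is H\"older continuous in $t$ with values in $L^r(\T^2)$, and its regularizations converge there at a polynomial rate. The same follows for its powers. Kolmogorov's criterion and hypercontractivity then give \eqref{eq:wick} for every $j$.}

\paragraph{Products.} Sobolev embedding and the Besov product rule \cite{BCD} give
\begin{equation}\label{eq:prod}
\|\psi_1\cdots\psi_l\|_{H^{1/2}}\le K\prod_i\|\psi_i\|_{H^1}\;,\qquad
\|f\psi\|_{H^{-1/2}}\le K\|f\|_{\mathcal C^{-1/4}}\|\psi\|_{H^{1/2}}\;.
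\end{equation}
Hence $\wick{(Z+\psi)^j}=\sum_l\binom jlZ^{(l)}\psi^{j-l}$ for real or complex $\psi\in H^1$. The operator $f\mapsto\int_0^te^{-(t-t')A}f_{t'}\,dt'$ is bounded from $C([0,T],H^{-3/4})$ to $C([0,T],H^1)$.

\paragraph{Nelson's bound.} The function $\cZ(g)$ is bounded on bounded subsets of $[0,\infty)$ \cite{Sim74}. By Jensen's inequality, $\cZ(g)\ge1$.

\paragraph{The stationary solution.} For $g>0$, the equation
\begin{equation}\label{eq:v}
(\partial_t+A)v=-g\,\wick{P'(Z+v)}\;,\qquad v_0=0\;,
\end{equation}
has a unique global solution, which is adapted and continuous in $H^1$. The field $\Phi=Z+v$ is a Markov process, and $\nu_g$ is invariant for it \cite{DPD,MW,RZZ1,TW}. Therefore $(\Phi_t)_{t\ge0}$ is stationary under
\[
d\Prob_g=\cZ(g)^{-1}e^{-gV(Z_0)}\,d\Prob\;.
\]
By Nelson's bound, this density is bounded in $L^2(\Prob)$ for bounded $g$. By stationarity and H\"older's inequality, $F(\Phi)$ is then bounded in $L^2(\Prob_g)$.

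\section{Proof of Theorem~\ref{thm:lattice} via an interpolation in the large noise}
\label{sec:lattice}

In this section all constants are independent of $\Lambda$ and of the times. We take $\tin=0$ and fix an integer $T>\max_\ell t^\ell$. A \emph{cell} is a set $\Delta=[l,l+1]\times\{x\}$, with $0\le l<T$ an integer and $x\in\Lambda$. We write $|\Delta-\Delta'|=|l-l'|+|x-x'|$.

A \emph{driving path} is a family $b=(b_\Delta)$ of continuous functions $b_\Delta:[0,1]\to\mathbb C$ vanishing at $0$, with the supremum norm $\|b_\Delta\|$. We denote by $\dot b$ the time derivative of the continuous path whose increments on each cell $\Delta$ are given by $b_\Delta$. Equations driven by $\dot b$ are understood in integrated form.

\paragraph{The linear equation.} Call a complex number $M$ \emph{admissible} if $\Re M\ge\frac12|M|-\frac{m^2}4$. The admissible set is convex and invariant under conjugation. The next estimate does not depend on the size of $M$.

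\begin{lemma}\label{lem:linear}
Let $M(t,x)$ be continuous with admissible values. The solution of $(\partial_t+A+M)\psi=J+\dot b$ with $\psi_0=0$ satisfies
\[
\sup_\Delta|\psi|\le K\sum_{\Delta'}e^{-c|\Delta-\Delta'|}\Big(\|b_{\Delta'}\|+\sup_{\Delta'}\frac{|J|}{1+|M|}\Big)\;.
\]
The same bound holds on any shorter time interval starting at $0$.
\end{lemma}

\begin{proof}
We first use the Combes--Thomas argument \cite{CT}. By Schur's test, conjugating $A$ by $e^{c|\cdot-x'|}$ changes it by an operator of norm at most $m^2/4$ when $c$ is small. The conjugate of $A+M$ then has real part at least $m^2/2$. So the Green function of $\partial_t+A+M$ obeys
\begin{equation}\label{eq:CT}
|G_M(t,x;t',x')|\le e^{-m^2(t-t')/2-c|x-x'|}\;,\qquad t\ge t'\;.
\end{equation}

Suppose $b=0$. Let $\psi^0$ solve the single-site equation $(\partial_t+m^2+M)\psi^0=J$ with zero initial value. Put $a=\frac{m^2}4+\frac12|M|$, so that $m^2+\Re M\ge\frac{m^2}2+a$. Then
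\[
|\psi^0(t,x)|\le\int_0^te^{-m^2(t-t')/2}\;\frac{|J(t',x)|}{a(t',x)}\;a(t',x)\,e^{-\int_{t'}^ta(\cdot,x)}\,dt'\;.
\]
The last two factors integrate to at most $1$ over each cell, which proves the bound for $\psi^0$. The difference $\psi-\psi^0$ solves the full equation with source $(m^2-A)\psi^0$, and is bounded using \eqref{eq:CT}.

For general $b$, let $(\partial_t+1)\psi^1=\dot b$ with zero initial value. Integration by parts on each cell gives the bound for $\psi^1$. The difference $\psi-\psi^1$ solves the equation with $b=0$ and source $J+(1-A-M)\psi^1$, so the previous case applies.
\end{proof}

\paragraph{Holomorphy in a tube.} Put $g=\eps^{q-1}$ and $\varphi=\eps\Phi$. The Langevin equation becomes
\begin{equation}\label{eq:rescaled}
(\partial_t+A)\varphi+Q_\eps(\varphi)=\dot b\;,\qquad
Q_\eps(\zeta)=\zeta^q+\sum_{j=1}^{q-1}p_j\eps^{q-j}\zeta^j\;,
\end{equation}
with $\varphi_0=0$ and $\dot b=\sqrt2\,\eps\eta$. We now regard $\eps$ and $b$ as independent complex variables. Set $\cF_\eps(b)=\prod_\ell\varphi_{(t^\ell,x^\ell)}$, and let $\partial_\Delta$ be the Fr\'echet derivative with respect to $b_\Delta$.

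\begin{lemma}\label{lem:tube}
There are $\delta,\rho_0>0$ such that \eqref{eq:rescaled} has a solution on $[0,T]$, holomorphic in $(\eps,b)$, whenever $|\eps|<\rho_0$ and $\max_\Delta\|\Im b_\Delta\|<\delta$. With suprema taken over this set,
\begin{equation}\label{eq:tube}
\sum_{\Delta_1,\dots,\Delta_k}\ \sup_{\eps,b}\ \frac{\|\partial_{\Delta_1}\cdots\partial_{\Delta_k}\cF_\eps(b)\|}{(1+\max_\Delta\|b_\Delta\|)^n}\le K^{k+1}k!\;,\qquad k\ge0\;.
\end{equation}
\end{lemma}

\begin{proof}
Since $q-1$ is even, homogeneity gives $\Re\zeta^{q-1}\ge\frac34|\zeta|^{q-1}-K|\Im\zeta|^{q-1}$. Thus, for $\delta_1$ and $\rho_0$ small and $|\Im\zeta|\le\delta_1$,
\begin{equation}\label{eq:strip}
\Re Q_\eps'(\zeta)\ge\tfrac12|Q_\eps'(\zeta)|+\tfrac12|\zeta|^{q-1}-\tfrac{m^2}4\;.
\end{equation}
On this strip $Q'_\eps$ is therefore admissible, and $|Q_\eps^{(j)}|\le K(1+|Q'_\eps|)$ for $j\ge2$.

Consider the local solution for as long as $|\Im\varphi|\le\delta_1$. Its imaginary part solves the equation of Lemma~\ref{lem:linear}, driven by $\Im b$, with
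\[
M=\int_0^1\Re Q'_\eps(\Re\varphi+i\theta\Im\varphi)\,d\theta\;,\qquad J=-\Im Q_\eps(\Re\varphi)\;.
\]
By \eqref{eq:strip}, $M$ is admissible and $|J|\le K\rho_0(1+|\Re\varphi|^{q-1})\le K\rho_0(1+|M|)$. Hence $|\Im\varphi|\le K(\delta+\rho_0)$, which we make smaller than $\delta_1/2$. The field $\varphi$ itself solves the linear equation with $J=0$ and the admissible potential $\int_0^1Q'_\eps(\theta\varphi)\,d\theta$. Hence $|\varphi|\le K\max_\Delta\|b_\Delta\|$. The solution can neither leave the strip nor blow up. It is holomorphic by the parameter dependence of ordinary differential equations.

For $I\subset\{1,\dots,k\}$, write $\varphi_I=(\prod_{i\in I}\partial_{\Delta_i})\varphi$. First derivatives solve the linear equation with $M=Q'_\eps(\varphi)$, $J=0$ and a driving path supported in one cell. For $k\ge2$,
\[
\big(\partial_t+A+Q'_\eps(\varphi)\big)\varphi_{\{1,\dots,k\}}=-\sum_{\mathcal P}Q_\eps^{(|\mathcal P|)}(\varphi)\prod_{I\in\mathcal P}\varphi_I\;,
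\]
where $\mathcal P$ runs over the partitions of $\{1,\dots,k\}$ with $2\le|\mathcal P|\le q$. Define
\[
m_k=\sup_\Delta\sum_{\Delta_1,\dots,\Delta_k}\ \sup_{\eps,b}\ \sup_{z\in\Delta}\|\varphi_{\{1,\dots,k\}}(z)\|\;.
\]
Lemma~\ref{lem:linear} gives $m_1\le K$ and $m_k\le K\sum_{\mathcal P}\prod_{I\in\mathcal P}m_{|I|}$. The series $\sum_km_kz^k/k!$ is thus majorized by the solution of $y=Kz+K\sum_{j=2}^qy^j/j!$ vanishing at $z=0$. This solution is analytic near $0$, so $m_k\le K^kk!$. Leibniz's rule and the bound on $\varphi$ give \eqref{eq:tube}.
\end{proof}

\paragraph{Continuation of the noise.} Expand $\eta$ in the Haar basis of each cell. The coefficients $\eta_\lambda$ are independent standard Gaussians. For coefficients $a=(a_\lambda)$, let $B[a]$ be the driving path with derivative $\sqrt2\sum_\lambda a_\lambda\mathfrak h_\lambda$. Fix $0<\rho\le\rho_0$, and give a coefficient of level $i$ the threshold
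\[
\tau_\lambda=c_0(1+i)/\rho\;.
\]
Let $\bar\eta_\lambda$ be the point of $[-\tau_\lambda,\tau_\lambda]$ closest to $\eta_\lambda$. By \eqref{eq:haar} we can fix $c_0$ so that $\rho\|B_\Delta[\bar\eta]\|\le\delta/2$ for every realization. We then decrease $\rho_0$ so that $\rho_0\le1$ and all $\tau_\lambda\ge2$.

Call $\lambda$ \emph{large} if $|\bar\eta_\lambda|=\tau_\lambda$, and let $n_\Delta$ be the number of large indices in $\Delta$. For any fixed $K_1>1$, independence gives
\begin{equation}\label{eq:rare}
\E K_1^{n_\Delta}-1\le\exp\Big(2K_1\sum_i2^ie^{-c_0^2(1+i)^2/(2\rho^2)}\Big)-1\le Ke^{-c/\rho^2}\;.
\end{equation}

For real $\eps>0$, write $\eps\eta_\lambda=\eps\bar\eta_\lambda+r_\lambda$. The excess $r_\lambda$ vanishes unless $\lambda$ is large, in which case it has the sign of $\bar\eta_\lambda$. Given $\bar\eta$, the moduli of the nonzero excesses are independent, with densities
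\[
\pi_{\lambda,\eps}(r)=\frac{e^{-(\tau_\lambda+r/\eps)^2/2}}{\eps\int_{\tau_\lambda}^\infty e^{-x^2/2}\,dx}\;,\qquad r>0\;.
\]
Therefore $f(\eps)=\eps^nS_{\Lambda,0}(\eps^{q-1})$ is given by
\begin{equation}\label{eq:frep}
f(\eps)=\E\int\cF_\eps\big(\eps B[\bar\eta]+B[r]\big)\prod_{\lambda\text{ large}}\pi_{\lambda,\eps}(|r_\lambda|)\,d|r_\lambda|\;.
\end{equation}

Now let $\eps\in\Sigma(\rho,\pi/4)$, keeping $r$ real. The argument of $\cF_\eps$ stays in the tube of Lemma~\ref{lem:tube}. We have $\Re(\tau+r/\eps)^2\ge\tau^2+\sqrt2\,\tau r/|\eps|$ and $\int_\tau^\infty e^{-x^2/2}dx\ge e^{-\tau^2/2}/(\tau+\tau^{-1})$. Consequently,
\begin{equation}\label{eq:mass}
\int_0^\infty e^r|\pi_{\lambda,\eps}(r)|\,dr\le\frac{\tau_\lambda+\tau_\lambda^{-1}}{\tau_\lambda/\sqrt2-1}\le7\;,\qquad
\int_0^\infty\pi_{\lambda,\eps}(r)\,dr=1\;,
\end{equation}
where the equality follows by analytic continuation. By \eqref{eq:rare} and dominated convergence, \eqref{eq:frep} extends $f$ holomorphically to $\Sigma(\rho,\pi/4)$. The extensions for different $\rho$ agree, because they agree on the real axis.

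\paragraph{Taylor interpolation.} Multiply the excess in each cell by a parameter $\theta_\Delta\in[0,1]$, and apply the fundamental theorem of calculus once in each parameter:
\[
\cF_\eps\big(\eps B[\bar\eta]+B[r]\big)=\sum_X\int_{[0,1]^X}d\theta\ \prod_{\Delta\in X}\frac{\partial}{\partial\theta_\Delta}\ \cF_\eps\Big(\eps B[\bar\eta]+\sum_{\Delta\in X}\theta_\Delta B_\Delta[r]\Big)\;.
\]
Here $X$ runs over sets of cells. Insert this in \eqref{eq:frep}. The term $X$ does not depend on the excesses outside $X$, so their densities integrate exactly to $1$. In particular, the term $X=\emptyset$ equals
\[
f_\rho(\eps)=\E\,\cF_\eps(\eps B[\bar\eta])\;,
\]
which is holomorphic and bounded by $K$ on the whole disc $|\eps|<\rho$.

Let $\cF_X$ denote the supremum in \eqref{eq:tube} for the cells of $X$. Since different cells are independent, the term $X$ is bounded by $K\cF_X\beta^{|X|}$, where
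\[
\beta=\E\int\|B_\Delta[r]\|\,\big(1+\|B_\Delta[r]\|\big)^n\prod_{\lambda\text{ large in }\Delta}|\pi_{\lambda,\eps}(|r_\lambda|)|\,d|r_\lambda|\;.
\]
We have $\|B_\Delta[r]\|\le\sqrt2\sum_\lambda|r_\lambda|$, the sum being over the cell. Thus \eqref{eq:mass} and \eqref{eq:rare} give $\beta\le K\,\E[7^{n_\Delta}\one_{n_\Delta\ge1}]\le Ke^{-c/\rho^2}$. A set of $k$ cells occurs $k!$ times in \eqref{eq:tube}, so $\sum_{|X|=k}\cF_X\le K^{k+1}$. For $\rho_0$ small, we obtain
\[
|f-f_\rho|\le\sum_{k\ge1}K^{k+1}\beta^k\le Ke^{-c/\rho^2}\qquad\text{on }\Sigma(\rho,\pi/4)\;.
\]

Lemma~\ref{lem:crit} now applies. Each Taylor coefficient in $\eps$ of $\cF_\eps(\eps b)$ is a continuous polynomial in $b$. As $\rho\to0$, $B[\bar\eta]$ converges to $B[\eta]$ in every $L^p(\Prob)$, by \eqref{eq:haar} and dominated convergence. The limiting series is therefore the average of the formal solution, namely $\eps^n\sum_pa_p\eps^{(q-1)p}$. Taking $k=n+(q-1)p$ in Lemma~\ref{lem:crit} proves (i).

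\paragraph{Large times and large volumes.} We decrease $g_*$ so that (i) holds for products of up to $\max(2n,q+1)$ fields. In a stochastic diagram, every vertex is joined to an external point by a chain of heat kernels. By \eqref{eq:CT} with $M=0$ and dominated convergence, each $a_p$ converges in the limits considered in (ii). The functions $S_{\Lambda,\tin}$ are uniformly bounded and hence form a normal family. Every subsequential limit satisfies \eqref{eq:borel} with the limiting coefficients, and these determine it. This proves convergence and summability of the limits.

For the rate, let $g$ be real and start two solutions at times $\tin'<\tin$ with the same noise. After $\tin$, their difference solves a homogeneous linear equation. Its potential is an average of values of $gP''(\phi)=Q'_\eps(\eps\phi)$, so it is admissible. By \eqref{eq:CT} and the uniform moment bounds from (i),
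\[
|S_{\Lambda,\tin}(g)-S_{\Lambda,\tin'}(g)|\le Ke^{-m^2(\min_\ell t^\ell-\tin)/2}\;.
\]
Letting $\tin'\to-\infty$ and using \eqref{eq:twosector} completes (ii).

In finite volume, $\nu_g$ is invariant for the gradient diffusion \eqref{eq:model}. The same comparison, made with the stationary solution, proves the identity in (iii) for real $g$. After multiplication by $\cZ$, both sides are holomorphic on $\Sigma(g_*,\pi/2)$, so they agree there. Applied to the monomials of $V$, this shows that $\cZ'=-\mathcal V\cZ$ for a holomorphic function $\mathcal V$. Hence $\cZ$ has no zero in this sector, and (iii) follows. \qed

\section{Proof of Theorem~\ref{thm:torus} via a complex Girsanov formula}
\label{sec:torus}

By stationarity we may assume that all $t^\ell$ lie in $[0,T]$, with $T\ge1$ an integer. Then $S=\cN/\cZ$, where
\[
\cN(g)=\E\big[e^{-gV(Z_0)}F(Z+v)\big]\;.
\]
The function $\cZ$ is the case $F=1$. We parametrize the coupling by
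\[
g=g_0\,\omega^{-(q+1)}\;,\qquad\omega\in\Omega=\{\tfrac12<|\omega|<2,\ |\arg\omega|<\alpha\}\;,
\]
where $\alpha<\pi/4$ and $0<g_0\le g_1$. Constants may depend on $\alpha,g_1,T,m,P$ and $F$, but not on $g_0$ or $N$.

\begin{proposition}\label{prop:approx}
For every dyadic $N\ge K$ there is a holomorphic function $\cN_N$ on $\Omega$ such that
\begin{align}
|\cN_N(\omega)-\cN(g)|&\le Ke^{-N^c}&&\text{for }\omega\in(\tfrac12,2)\;,\label{eq:real}\\
|\cN_N(\omega)|&\le e^{(\log N)^K}&&\text{for }\omega\in\Omega\;.\label{eq:complex}
\end{align}
\end{proposition}

We first prove the proposition and then deduce the theorem. Unless stated otherwise, $\|\cdot\|_p$ is the norm of $L^p([0,T]\times\T^2)$, and $\langle\cdot,\cdot\rangle$ is the corresponding \emph{bilinear} pairing. Stochastic integrals are It\^o integrals over $[0,T]$.

\paragraph{Removing the low frequencies of the drift.} Let $g>0$, and consider the reference equation
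\begin{equation}\label{eq:ref}
\Psi=Z+y\;,\qquad(\partial_t+A)y=-g(1-\Pi_N)\wick{P'(\Psi)}\;,\qquad y_0=0\;.
\end{equation}
By \eqref{eq:prod}, it has a unique maximal solution in $H^1$, which is an adapted functional of $\eta$. Let $\mathcal E$ be the event that this solution exists on $[0,T]$. On $[0,T]$, put
\[
h=\tfrac g{\sqrt2}\,\Pi_N\wick{P'(\Psi)}\;,\qquad\tilde h=\tfrac g{\sqrt2}\,\Pi_N\wick{P'(\Phi)}\;.
\]
Extend $\tilde h$ by zero and set $\tilde\eta=\eta-\tilde h$.

The process $\tilde h$ is adapted and almost surely square integrable, so the law of $\tilde\eta$ is absolutely continuous with respect to white noise. The function $v+G\tilde h$ solves \eqref{eq:ref} for the noise $\tilde\eta$. Thus $\tilde\eta\in\mathcal E$, $\Psi(\tilde\eta)=\Phi$ and $h(\tilde\eta)=\tilde h$. For measurable $\mathcal H\ge0$ we then have
\begin{equation}\label{eq:girsanov}
\E\,\mathcal H(\tilde\eta)=\E\Big[\one_{\mathcal E}\,\mathcal H(\eta)\,e^{-\int h\,d\eta-\frac12\langle h,h\rangle}\Big]\;.
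\end{equation}
To see this, stop the drift when $\|y_t\|_{H^1}+\|h_t\|_{L^2(\T^2)}$ reaches a given level. Girsanov's theorem for bounded drifts gives the identity on the event that this level is not reached by time $T$. Then let the level tend to infinity. In particular,
\begin{equation}\label{eq:N}
\cN(g)=\E\Big[\one_{\mathcal E}\,F(\Psi)\,e^{-gV(Z_0)-\int h\,d\eta-\frac12\langle h,h\rangle}\Big]\;.
\end{equation}

\paragraph{Large modes.} Put $R=N^{1/(8q)}$. Let $N'$ be a fixed integer power of $N$ with $N'^{-\gamma}\le N^{-2}$, where $\gamma$ is given by \eqref{eq:wick} for $\kappa=1/4$ and all $j\le q+1$. Let $\mathcal M$ be the event that
\begin{equation}\label{eq:M}
\|Z_t^{(j)}\|_{\mathcal C^{-1/4}}\le R^j\;,\qquad\|Z_t^{(j)}-Z^{(j)}_{N',t}\|_{\mathcal C^{-1/4}}\le N^{-1}\;,\qquad1\le j\le q+1\;,
\end{equation}
for all $t\in[0,T]$. By \eqref{eq:wick}, $\Prob(\mathcal M^c)\le Ke^{-cR^2}$.

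Let $(e_\lambda)$ be the orthonormal basis of $L^2((-\infty,T]\times\T^2)$ whose elements are products of two factors: a Haar function of level $i$ on $[T-l-1,T-l]$, with $l\ge0$, and a Meyer wavelet of level $j$. Choose $J=O(\log N)$ so that $\Pi_N$ and $\Pi_{N'}$ annihilate all levels $j>J$. Let $\mathcal I$ be the set of indices with $j\le J$, and put
\[
\tau_\lambda=(1+i+l)\log N\;.
\]
For fixed $(i,l)$ there are at most $2^iN^K$ indices in $\mathcal I$. Hence, for every $c>0$,
\begin{equation}\label{eq:tau}
\sum_{\lambda\in\mathcal I}e^{-c\tau_\lambda^2}\longrightarrow0\qquad\text{as }N\to\infty\;.
\end{equation}

\begin{lemma}\label{lem:sup}
There is $L=K(\log N)^3$ with the following property. If $|a_\lambda|\le2\tau_\lambda$ and $\Xi=\sum_{\lambda\in\mathcal I}a_\lambda Ge_\lambda$, then $\Xi$, $\Pi_N\Xi$ and $\Pi_{N'}\Xi$ are bounded by $L$ on $[0,T]\times\T^2$.
\end{lemma}

\begin{proof}
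Let $f$ be the part of $\sum a_\lambda e_\lambda$ with given $(i,j,l)$, and let $\tau$ be its threshold. Then $|f|\le K\tau2^{j+i/2}$, so \eqref{eq:heat} gives $\|Gf\|_\infty\le K\tau2^{i/2-j}e^{-cl}$. For $i\ge1$, the time primitive of $f$ is supported in the same unit interval and bounded by $K\tau2^{j-i/2}$. Integration by parts in time and \eqref{eq:heat} then give $\|Gf\|_\infty\le K\tau2^{j-i/2}e^{-cl}$. Therefore
\[
\|\Xi\|_\infty\le K\log N\sum_{j\le J}\sum_{i,l\ge0}(1+i+l)\,2^{-|i/2-j|}e^{-cl}\le K(\log N)^3\;.
\]
The cutoffs are uniformly bounded on $L^\infty$.
\end{proof}

We now split the noise as $\eta=\eta'+u$, where $u$ carries the large coefficients $\eta_\lambda=\eta(e_\lambda)$. An auxiliary randomization will let us treat $u$ as a deterministic shift. Let $\zeta_\lambda$ be independent uniform variables on $[-1,1]$, independent of $\eta$, and set
\[
X=\{\lambda\in\mathcal I:|\eta_\lambda-\zeta_\lambda|>\tau_\lambda\}\;,\qquad u=\sum_{\lambda\in X}(\eta_\lambda-\zeta_\lambda)e_\lambda\;.
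\]
The set $X$ is almost surely finite by \eqref{eq:tau}. For $\lambda\in X$ we have $\eta'_\lambda=\zeta_\lambda$, and the density of $(u_\lambda,\eta'_\lambda)$ is $\frac12\one_{|\eta'_\lambda|\le1}(2\pi)^{-1/2}e^{-(u_\lambda+\eta'_\lambda)^2/2}$. Taking the product over $\lambda$ gives
\begin{equation}\label{eq:joint}
\E\,\mathcal H(u,\eta')=\sum_{X\text{ finite}}\int_{|u_\lambda|>\tau_\lambda}\prod_{\lambda\in X}du_\lambda\ \E\Big[\chi_X(\eta)\,e^{-\sum_X(u_\lambda^2/2+u_\lambda\eta_\lambda)}\,\mathcal H(u,\eta)\Big]\;,
\end{equation}
where on the right $u$ is deterministic, $\eta$ is a white noise, and
\[
\chi_X(\eta)=\prod_{\lambda\in X}\tfrac12\one_{|\eta_\lambda|\le1}\prod_{\lambda\in\mathcal I\setminus X}\Big(\tfrac12\int_{-1}^1\one_{|\eta_\lambda-\zeta|\le\tau_\lambda}\,d\zeta\Big)\in[0,1]\;.
\]
When $\chi_X\ne0$, we have $|\eta_\lambda|\le2\tau_\lambda$ for all $\lambda\in\mathcal I$. By Lemma~\ref{lem:sup}, on this event
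\begin{equation}\label{eq:Zsup}
|\Pi_NZ_t|\le L\;,\qquad|\Pi_{N'}Z_t|\le L\qquad\text{for }t\in[0,T]\;.
\end{equation}
For large $N$ and $\mathcal H\ge0$, \eqref{eq:joint} and \eqref{eq:tau} also give
\begin{equation}\label{eq:dom}
\E\big[e^{\sum_Xu_\lambda^2/8}\,\mathcal H(\eta')\big]\le\prod_{\lambda\in\mathcal I}\Big(1+\int_{|x|>\tau_\lambda}e^{-3x^2/8+|x|}\,dx\Big)\,\E\,\mathcal H(\eta)\le2\,\E\,\mathcal H(\eta)\;.
\end{equation}

\paragraph{The approximants.} Let first $\omega\in(\frac12,2)$. For $\lambda\in X$, write
\begin{equation}\label{eq:rot}
u_\lambda=\sigma_\lambda(\tau_\lambda+\omega r_\lambda)\;,\qquad\sigma_\lambda=\pm1\;,\quad r_\lambda>0\;,\qquad D^2=\sum_{\lambda\in X}(\tau_\lambda^2+r_\lambda^2)\;.
\end{equation}
Call $(\eta,\zeta)$ \emph{good} if $D\le R$ and $\eta'\in\mathcal M$, and \emph{bad} otherwise. Define $\cN_N(\omega)$ by restricting the expectation \eqref{eq:N} to good pairs. We claim that \eqref{eq:joint} gives
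\begin{equation}\label{eq:NN}
\cN_N(\omega)=\sum_{X,\sigma}\omega^{|X|}\int_{D\le R}dr\ \E\big[\chi_X\one_{\mathcal M}\,F(\Psi)\,e^{-\mathcal S}\big]\;,
\end{equation}
with
\begin{equation}\label{eq:S}
\mathcal S=\sum_{\lambda\in X}\big(\tfrac12u_\lambda^2+u_\lambda\eta_\lambda\big)+gV(\Psi_0)+\int h\,d\eta+\langle h,u\rangle+\tfrac12\langle h,h\rangle\;.
\end{equation}
In these formulas $\Psi=Z+Gu+y$ and $h$ are computed from the shifted noise $\eta+u$. The term $\langle h,u\rangle$ comes from shifting the It\^o integral. To justify \eqref{eq:NN}, it remains to check that the indicator of $\mathcal E$ can be dropped. We do this for all $\omega\in\Omega$, using \eqref{eq:rot} to define a complex shift $u$.

Fix $X,\sigma,r$ with $D\le R$, and define the real deterministic functions
\[
U=\sum_X\sigma_\lambda r_\lambda e_\lambda\;,\qquad\bar U=\sum_X\sigma_\lambda\tau_\lambda e_\lambda\;,\qquad W=GU\;,\qquad\bar W=G\bar U\;.
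\]
Then $u=\bar U+\omega U$. The functions $W,\bar W$ are smooth in space and Lipschitz in time. The energy estimate for $\partial_t+A$ and Lemma~\ref{lem:sup} give
\begin{equation}\label{eq:W}
\|\partial_tW\|_2+\|AW\|_2+\sup_t\big(\|W_t\|_{H^1}+\|\bar W_t\|_{H^1}\big)\le KD\;,\qquad\|\bar W\|_\infty\le L\;.
\end{equation}

Let $\varsigma$ be the infimum of the times $t\in[0,T]$ at which \eqref{eq:M} or \eqref{eq:Zsup} fails, with $\varsigma=T$ if there are none. It is a stopping time, independent of $\omega$, and it equals $T$ when $\chi_X\one_{\mathcal M}\ne0$. The operator $1-\Pi_N$ has norm $O(N^{-1/4})$ from $H^{-1/2}$ to $H^{-3/4}$. By \eqref{eq:prod}, on the unit ball of $C([0,\varsigma],H^1)$ the Picard map of the shifted equation \eqref{eq:ref} has size and Lipschitz constant at most $KN^{-1/4}R^q=KN^{-1/8}$. So $y$ exists up to $\varsigma$, is adapted and holomorphic in $\omega$, and satisfies
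\begin{equation}\label{eq:y}
\sup_{t\le\varsigma}\|y_t\|_{H^1}\le1\;.
\end{equation}
This proves \eqref{eq:NN} for real $\omega$.

For fixed $N$, the process $h\one_{t<\varsigma}$ is holomorphic in $\omega$ and bounded by a deterministic constant. The exponential of its It\^o integral is thus holomorphic with values in $L^2(\Prob)$. The remaining factors in \eqref{eq:NN} are holomorphic and bounded. The condition $D\le R$ leaves finitely many sets $X$ and a bounded range of $r$. Hence \eqref{eq:NN} defines a holomorphic function on $\Omega$.

\paragraph{Proof of Eq.~\eqref{eq:real}.} In this paragraph $\omega$ is real and $h$ is the unshifted drift. Since $D^2\le4\sum_Xu_\lambda^2$, the bound \eqref{eq:dom} gives
\[
\Prob\big((\eta,\zeta)\text{ bad}\big)\le2e^{-R^2/32}+2\,\Prob(\mathcal M^c)\le Ke^{-cR^2}\;.
\]
Let $\mathcal A$ be the event that $(\tilde\eta,\zeta)$ is bad. By \eqref{eq:girsanov},
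\[
|\cN(g)-\cN_N(\omega)|=\big|\E[e^{-gV(Z_0)}F(\Phi)\one_{\mathcal A}]\big|\le K\,\Prob_g(\mathcal A)^{1/2}\;.
\]
We split $\mathcal A$ according to the size of $\tilde h$. Use \eqref{eq:girsanov}, the Cauchy--Schwarz inequality and the supermartingale bound $\E[\one_{\mathcal E}e^{-2\int h\,d\eta-2\|h\|_2^2}]\le1$. They give
\[
\Prob\big(\mathcal A\cap\{\|\tilde h\|_2^2\le R\}\big)\le e^{R/2}\,\Prob\big((\eta,\zeta)\text{ bad}\big)^{1/2}\le Ke^{-cR^2}\;.
\]
By Nelson's bound, an estimate of the same form holds under $\Prob_g$.

For the complement, choose $\kappa$ with $N^\kappa=R^{1/4}$, and note that $\|\Pi_Nf\|_{L^2(\T^2)}\le KN^\kappa\|f\|_{\mathcal C^{-\kappa}}$. Stationarity under $\Prob_g$, Minkowski's inequality, Nelson's bound and \eqref{eq:wick} show that $\|\tilde h\|_2$ has $L^p(\Prob_g)$ norm at most $Kp^{q/2}R^{1/4}$ for all $p\ge2$. Hence $\Prob_g(\|\tilde h\|_2^2>R)\le K\exp(-cR^{1/(2q)})$. As $R$ is a power of $N$, this proves \eqref{eq:real}.

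\paragraph{Proof of Eq.~\eqref{eq:complex}.} Fix $\omega\in\Omega$ and $X,\sigma,r$ with $D\le R$. Introduce the deterministic quantities
\[
Y=g_0\|W\|_{2q}^q\;,\qquad E_t=\frac{g_0}{q+1}\int_{\T^2}W_t^{q+1}\;,
\]
and the two error scales
\[
\Gamma=L^q(1+Y)^{1-1/q}\;,\qquad\Gamma'=L^{q+1}(1+E_0+E_T)^{q/(q+1)}\;.
\]
We will see that $\Re\mathcal S$ controls $D^2$, $Y^2$, $E_0$ and $E_T$, and that the errors are of lower order.

Put $\Theta=\Pi_{N'}Z+\bar W+y$. For $t<\varsigma$, the bounds \eqref{eq:Zsup}, \eqref{eq:W} and \eqref{eq:y} give $\|\Theta_t\|_{L^{2q}(\T^2)}\le KL$. The binomial formula for Hermite polynomials gives, for $j\le q+1$,
\begin{equation}\label{eq:expand}
\wick{\Psi^j}={\rm He}_j(\omega W+\Theta,c_{N'})+\sum_{l=1}^j\binom jl\big(Z^{(l)}-Z^{(l)}_{N'}\big)(Gu+y)^{j-l}\;.
\end{equation}
The last sum is $O(N^{-1}R^q)$ in $H^{-1/2}$, by \eqref{eq:M} and \eqref{eq:prod}. Its integral and the $L^2$ norm of its image under $\Pi_N$ are therefore $O(1)$. Similarly, $\|(1-\Pi_N)W^q\|_2\le KN^{-1/2}R^q\le K$.

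In the first term of \eqref{eq:expand} we extract $(\omega W)^j$ and bound the rest by H\"older's inequality. Since $g\omega^q=g_0/\omega$ and $g_0(1+\|W\|_{2q})^{q-1}\le K(1+Y)^{1-1/q}$, we obtain on $[0,\varsigma]$
\begin{equation}\label{eq:h}
h=\frac{g_0}{\sqrt2\,\omega}\Pi_NW^q+h_1=\frac{g_0}{\sqrt2\,\omega}W^q+h_2\;,\qquad\|h_1\one_{t<\varsigma}\|_2+\|h_2\one_{t<\varsigma}\|_2\le K\Gamma\;.
\end{equation}
We now estimate the terms of \eqref{eq:S} on the event $\chi_X\one_{\mathcal M}\ne0$. Note that $\Re\omega>0$ and $\Re\omega^{\pm2}\ge c$ on $\Omega$.

\begin{itemize}
\item[-] \emph{The Gaussian weight.} For $\lambda\in X$ we have $|\eta_\lambda|\le1$ and $\tau_\lambda\ge\log N$. Hence, for large $N$,
\[
\Re\sum_X\big(\tfrac12u_\lambda^2+u_\lambda\eta_\lambda\big)\ge\sum_X\big(\tfrac12\tau_\lambda^2+\tfrac12r_\lambda^2\Re\omega^2-\tau_\lambda-2r_\lambda\big)\ge cD^2\;.
\]

\item[-] \emph{The initial weight.} Use \eqref{eq:expand} at time $0$. Since $g\omega^{q+1}=g_0$, H\"older's inequality gives $|gV(\Psi_0)-E_0|\le K\Gamma'$.

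\item[-] \emph{The square of the drift.} By \eqref{eq:h},
\[
\Re\tfrac12\langle h,h\rangle\ge\tfrac14Y^2\Re\omega^{-2}-K\Gamma(Y+\Gamma)\;.
\]

\item[-] \emph{The cross terms.} We use $\sqrt2\,U=(\partial_t+A)W$ and the analogous identities for $\bar U$ and $\Pi_N\eta$. With $\Xi=\bar W+\Pi_NZ$, they give
\[
\int h\,d\eta+\langle h,u\rangle=\frac{g_0}2\langle W^q,(\partial_t+A)W\rangle+\frac{g_0}{2\omega}\langle W^q,(\partial_t+A)\Xi\rangle+\langle h_2,u\rangle+\int h_1\,d\eta\;.
\]
The first term is real. It is at least $\frac12(E_T-E_0)$, because $\int W^qAW\ge0$ for odd $q$. The third term is at most $K\Gamma D$ in modulus.

In the second term $W$ is deterministic and Lipschitz in time, so we may integrate by parts. As $\|\Xi\|_\infty\le2L$, its modulus is at most
\[
KLg_0\Big(\int_{\T^2}\big(|W_0|^q+|W_T|^q\big)+\|(-\partial_t+A)W^q\|_1\Big)\;.
\]
We have $(q-1)\int|W|^{q-2}|\nabla W|^2\le\int|W|^{q-1}|\Delta W|$, by another integration by parts. Together with \eqref{eq:W}, this gives $\|(-\partial_t+A)W^q\|_1\le K\|W^{q-1}\|_2\,D$. The second term is therefore at most $K(\Gamma'+\Gamma D)$.
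\end{itemize}

Adding these estimates, we find
\[
\Re\mathcal S\ge c(D^2+Y^2)+\tfrac12(E_0+E_T)-K\Gamma(D+Y+\Gamma)-K\Gamma'+\Re\int_0^\varsigma h_1\,d\eta\;.
\]
Only the last term is random. Its quadratic variation is at most $K\Gamma^2$ by \eqref{eq:h}, so $\E\exp(-\Re\int_0^\varsigma h_1\,d\eta)\le e^{K\Gamma^2}$. Young's inequality gives
\[
K\Gamma(D+Y+\Gamma)+K\Gamma'\le\tfrac c2(D^2+Y^2)+\tfrac12(E_0+E_T)+KL^{2q^2}\;.
\]
Since $|F(\Psi)|\le KR^n$, the expectation in \eqref{eq:NN} is at most $\exp(KL^{2q^2}-cD^2)$ in modulus. Finally, \eqref{eq:tau} gives
\[
\sum_{X,\sigma}2^{|X|}\int e^{-cD^2}dr\le\prod_{\lambda\in\mathcal I}\big(1+Ke^{-c\tau_\lambda^2}\big)\le2\;.
\]
This proves \eqref{eq:complex} and Proposition~\ref{prop:approx}.

\paragraph{Analytic continuation.} By Proposition~\ref{prop:approx} and Lemma~\ref{lem:two}, on each compact subset of $\Omega$ we have
\[
|\cN_{2N}-\cN_N|\le K\exp\big(-\vartheta N^c+(\log2N)^K\big)\;.
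\]
This is summable over dyadic $N$. So $\cN_N$ converges to a holomorphic function which equals $\cN(g)$ for real $\omega$. The limit is bounded on compact subsets of $\Omega$, uniformly in $g_0\le g_1$. The extensions for different $g_0$ agree where they overlap, since each overlap is connected and contains a real interval. As $\alpha<\pi/4$ and $g_1$ are arbitrary, (i) follows. We have also shown that
\begin{equation}\label{eq:bounded}
\cN\text{ and }\cZ\text{ are bounded on }\Sigma(1,\alpha')\text{ for every }\alpha'<(q+1)\pi/4\;.
\end{equation}

\paragraph{Factorial bounds.} Let $\mathbf Z=1+\max_{1\le j\le q+1}\|Z^{(j)}\|^{1/j}$, with norms in $C([0,T],\mathcal C^{-1/4})$. By \eqref{eq:wick}, $\E e^{c\mathbf Z^2}<\infty$. Put $g=\eps^{q-1}$, fix a small $\delta>0$, and define for complex $|\eps|<\rho$
\[
\cN^\rho(\eps)=\E\big[\one_{\mathbf Z\le\delta/\rho}\,e^{-gV(Z_0)}F(Z+v)\big]\;.
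\]
On the event in this expectation, $|g|\mathbf Z^{q-1}\le\delta^{q-1}$. Equation \eqref{eq:v} is then solved by a contraction on the ball of radius $\mathbf Z$ in $C([0,T],H^1)$, and $v$ is holomorphic in $\eps$. Moreover $|gV(Z_0)|\le K\delta^{q-1}\mathbf Z^2$ and $|F(Z+v)|\le K\mathbf Z^n$. So $\cN^\rho$ is holomorphic and bounded on $|\eps|<\rho$, uniformly in $\rho$.

For $\eps\in(0,\rho)$ we have
\[
|\cN-\cN^\rho|\le K\,\Prob_g(\mathbf Z>\delta/\rho)^{1/2}\le Ke^{-c/\rho^2}\;.
\]
By \eqref{eq:bounded}, this difference is bounded on a sector in $\eps$ of half-angle strictly larger than $\pi/4$. By \eqref{eq:twosector}, the estimate extends to $\Sigma(\rho/2,\pi/4)$ with a smaller $c$.

The same holds for $\cZ$ and the corresponding function $\cZ^\rho$. In addition, $\cZ^\rho\to1$ uniformly on $|\eps|<\rho$ as $\rho\to0$, by dominated convergence. Hence, for $\rho_0$ small, Lemma~\ref{lem:crit} applies to $f=\cN/\cZ$ and $f_\rho=\cN^\rho/\cZ^\rho$. We obtain \eqref{eq:borel} for $S$. By dominated convergence, the coefficients are those of the formal quotient
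\begin{equation}\label{eq:quot}
\E\big[e^{-gV(Z_0)}F(Z+v)\big]\Big/\,\E\big[e^{-gV(Z_0)}\big]\;,
\end{equation}
where $v$ is now the formal solution of \eqref{eq:v}.

\paragraph{Identification with the tree expansion.} Let $\Phi^{\rm tree}$ be the formal solution with time integrals starting at $-\infty$. We must show that \eqref{eq:quot} equals $\E F(\Phi^{\rm tree})$. Replace $V$ by $V_N(\phi)=\int\wick{P(\Pi_N\phi)}$, ordered with variance $c_N$, and replace the drift by $-g\nabla V_N$. By \eqref{eq:wick} and \eqref{eq:prod}, each coefficient of both series converges as $N\to\infty$. It is therefore enough to compare them at fixed $N$. Only finitely many Fourier modes then interact, and the others are free and independent of them.

At time $0$, the comparison is the formal equivalence of \cite[Theorem~1]{BCG}. Since $V_N$ may contain a linear term, we recall the Fokker--Planck argument for it \cite{FI}. Let $\mathcal L=\mathcal L_0-g\nabla V_N\cdot\nabla$ be the generator, where $\mathcal L_0$ is the Ornstein--Uhlenbeck generator. The formal path integral and the formal law of $\Phi^{\rm tree}_0$ are normalized linear functionals on polynomials. Both vanish on the range of $\mathcal L$: the first by integration by parts, the second by It\^o's formula and stationarity. Every polynomial is a constant plus $\mathcal L_0$ applied to a polynomial. So these conditions determine the functional order by order in $g$, and the two functionals agree.

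For $t\ge0$, $\Phi^{\rm tree}$ is the formal solution started from $\Phi_0^{\rm tree}$ and driven by an independent noise. At each order, the average of $F$ over this noise is a polynomial in the initial value. Applying the two equal functionals to these polynomials gives $\E F(\Phi^{\rm tree})$ and \eqref{eq:quot}, respectively. This completes the proof of Theorem~\ref{thm:torus}. \qed

\appendix

\section{The rest term of the path integral interpolation}
\label{app:rest}

In \cite[Proposition~1]{BCG}, the expectation $\nu_g(F)$ is written as a sum over recursive trees with fewer than $p$ interaction vertices, plus a rest term $R_p(F)$. It is shown in the same section that the trees with $j$ such vertices add up to $a_jg^j$. Thus $R_p(F)=\nu_g(F)-\sum_{j<p}a_jg^j$. For a product of fields $F$ and $0<g<g_*$, our theorems give
\[
|R_p(F)|\le K^{p+1}(p!)^sg^p\;,\qquad\min_p|R_p(F)|\le K\exp\big(-c\,g^{-1/s}\big)\;.
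\]
On the lattice these bounds are uniform in the volume.

The exponent $s$ cannot be lowered, by the classical counting argument (compare \cite{Jaf}). Take the lattice model with $P(\phi)=\phi^{q+1}/(q+1)$, $F=\phi_x^2$ and a covariance with nonnegative entries, for example $A=-\Delta+m^2$. By \cite[Sec.~4.1]{BCG}, $(-1)^pa_p$ is a sum over combinatorial maps with $p$ internal vertices, each counted once. Every amplitude is at least $C_{xx}^{1+p(q+1)/2}$, as one sees by placing all vertices at $x$.

Join the two external legs by a chain through the $p$ vertices, using consecutive half-edges at each vertex. Pair the remaining $2sp$ half-edges arbitrarily. This gives $(2sp-1)!!\ge(p!)^s$ distinct maps. Consequently
\[
|R_p(F)|+|R_{p+1}(F)|\ge|a_p|\,g^p\ge c^{p+1}(p!)^sg^p\;,
\]
and the rest terms are unbounded for every $g>0$. The formal limit $p\to\infty$ in \cite[Sec.~6]{BCG} therefore cannot be made into an ordinary limit. Theorems~\ref{thm:lattice} and~\ref{thm:torus} show that Borel summation replaces it.

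\end{document}
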